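\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[2]{\|#1\|_{T^{p,2}_{#2}}}

\begin{document}

\title{Change of angles in tent spaces by truncation of cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Auscher's sharp comparison of tent space norms with
different apertures, for all $0<p\le\infty$. For finite $p$, all the bounds come from
H\"older's inequality and one identity for truncated cones.
\end{abstract}

\bigskip

Write $B(x,r)$ for the open ball of $\R^n$ with center $x$ and radius $r$. Given an
aperture $\alpha>0$ and a locally square integrable function $g(t,y)$ on
$\R^{n+1}_+=(0,\infty)\times\R^n$, set
$$
A^{(\alpha)}g(x)=\bigg(\int_0^\infty\!\!\int_{B(x,\alpha t)}|g(t,y)|^2\,
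\frac{dy\,dt}{t^{n+1}}\bigg)^{1/2},
\qquad \tn{g}{\alpha}=\|A^{(\alpha)}g\|_p\quad(0<p<\infty).
$$
At $p=\infty$, cones are replaced by tents. For $B=B(x,r)$, let
$T_\alpha B=\{(t,y)\in\R^{n+1}_+ : |y-x|+\alpha t<r\}$, and put
$$
\|g\|_{T^{\infty,2}_\alpha}=\sup_B\bigg(\frac{\alpha^n}{|B|}\int_{T_\alpha B}
|g(t,y)|^2\,\frac{dy\,dt}{t}\bigg)^{1/2}.
$$
A change of variable in $t$ shows that, for all $0<p\le\infty$ and $\alpha,\beta>0$,
\begin{equation}\label{eq:scale}
\tn{g^\beta}{\alpha}=\tn{g}{\alpha\beta},
\qquad\text{where } g^\beta(t,y)=\beta^{n/2}g(t/\beta,y).
\end{equation}

These (quasi-)norms define the tent spaces of Coifman, Meyer and Stein \cite{cms}, who
showed, following \cite{fs}, that the spaces do not depend on the aperture. Quantitative
upper bounds appear in \cite[Chapter XII]{tor} and, for vector-valued functions, in
\cite{hnp}. The sharp two-sided comparison is due to Auscher \cite{aus}. His proof rests
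on the atomic decomposition of tent spaces and on their interpolation theory.

Other routes go through the Hardy--Littlewood maximal theorem. For $p>2$, the upper
bound follows from it by a short classical duality argument, as in \cite[p.~91]{st}.
For $p<2$, it is combined with estimates on level sets; see \cite{cms} and, for the
limit of vanishing aperture, \cite[Proposition 2.1]{ahm}. Martell and Prisuelos-Arribas
\cite[Proposition 3.2]{mp} use Rubio de Francia extrapolation to prove weighted
estimates, which contain the two bounds with exponent $n/p$ below.

The purpose of this note is to obtain the whole of Auscher's theorem with no atoms,
interpolation, duality, maximal functions or covering lemmas. We use only the
fundamental theorem of calculus, the theorems of Tonelli and of monotone convergence,
and H\"older's inequality.

\begin{theorem}[Auscher]\label{thm:main}
Let $0<p\le\infty$. There is $C=C(n,p)<\infty$ such that, for all $\alpha,\beta>0$ and
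all locally square integrable $g$, with $\lambda=\alpha/\beta$,
$$
C^{-1}\min(\lambda^{n/2},\lambda^{n/p})\,\tn{g}{\beta}
\le\tn{g}{\alpha}\le
C\max(\lambda^{n/2},\lambda^{n/p})\,\tn{g}{\beta}.
$$
For every $\alpha$ and $\beta$, each of the two bounds is attained, up to a factor
depending only on $n$ and $p$.
\end{theorem}

Exchanging $\alpha$ and $\beta$ exchanges the two inequalities, so by \eqref{eq:scale}
it suffices to prove them when $\alpha\ge\beta=1$. In that case we shall show that, with
positive constants $c,C$ depending only on $n$ and $p$,
\begin{align}
c\,\alpha^{n/2}\tn{g}{1}&\le\tn{g}{\alpha}\le\alpha^{n/p}\tn{g}{1}
&&\text{if } 0<p<2,\label{eq:small}\\
\alpha^{n/p}\tn{g}{1}&\le\tn{g}{\alpha}\le C\alpha^{n/2}\tn{g}{1}
&&\text{if } 2\le p\le\infty.\label{eq:large}
\end{align}
The bounds with exponent $n/p$ have constant $1$. Together with \eqref{eq:scale}, this
gives the following by-product.

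\begin{corollary}\label{cor:mono}
For every locally square integrable $g$, the function
$\alpha\mapsto\alpha^{-n/p}\tn{g}{\alpha}$ is nonincreasing on $(0,\infty)$ if $0<p<2$,
and nondecreasing if $2\le p\le\infty$.
\end{corollary}

Up to a dilation of $\R^n$, enlarging a family of balls amounts to moving their centers
together. The corollary is thus a statement of Kneser--Poulsen type, closely related to
the results of Csik\'os \cite{cs} on continuous motions of balls. We do not use those
results.

The proof of Theorem \ref{thm:main} starts from the formula
\begin{equation}\label{eq:ftc}
\bigg(\int_0^\infty f(t)\,dt\bigg)^{q}
=q\int_0^\infty f(t)\bigg(\int_t^\infty f(s)\,ds\bigg)^{q-1}dt,
\end{equation}
valid for $q>0$ and nonnegative $f\in L^1(0,\infty)$. Here and below, $0^0=1$,
$0^{q-1}=\infty$ if $q<1$, and $0\cdot\infty=0$. To check \eqref{eq:ftc}, let
$F(t)=\int_t^\infty f$ and integrate the derivative of $F^q$ over the interval where
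$F>0$; outside this interval $f=0$ almost everywhere.

Expanding a power in this way and then applying H\"older's inequality is the device of
Garsia's proof \cite{gar} of the convex function inequality of Burkholder, Davis and
Gundy. It is also familiar for sums over dyadic cubes; see \cite{cov} and
\cite[Lemmas 2.7 and 2.8]{hv}. What makes it work for cones is the observation
\eqref{eq:sandwich} below. The reduction by scaling and the argument for $p=\infty$ are
those of \cite{aus}, and our extremal functions are variants of those in
\cite{aus,hnp}.

\medskip

{\bf Proof of Theorem \ref{thm:main}.} Let $\alpha\ge1$. For $p=\infty$, the inclusions
$T_\alpha B\subset T_1B\subset T_\alpha(\alpha B)$, where $\alpha B$ has the same center
as $B$ and $\alpha$ times its radius, give \eqref{eq:large} with $C=1$.

Let now $p<\infty$ and $q=p/2$. By monotone convergence, we may assume that $g$ has
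compact support in $\R^{n+1}_+$, and of course that it is not zero almost everywhere.
Consider the finite measure $d\mu=|g(t,y)|^2\,t^{-n-1}dy\,dt$ and the mass it gives to a
cone truncated at height $t$,
$$
S_\alpha(t,x)=\mu\{(s,z) : s>t,\ z\in B(x,\alpha s)\}.
$$
Put $S_\alpha(x)=S_\alpha(0,x)=A^{(\alpha)}g(x)^2$ and
$N(\alpha)=\|S_\alpha\|_q=\tn{g}{\alpha}^2$. The function $S_\alpha$ is at most
$\mu(\R^{n+1}_+)$ and vanishes outside a ball of radius $O(\alpha)$. Hence
\begin{equation}\label{eq:apriori}
0<N(\alpha)\le C_g\,\alpha^{n/q}\qquad(\alpha\ge1),
\end{equation}
where $C_g<\infty$ may depend on $g$ but not on $\alpha$.

Apply \eqref{eq:ftc} to $f(t)=t^{-n-1}\int_{B(x,\alpha t)}|g(t,y)|^2\,dy$ and integrate
in $x$. Tonelli's theorem, followed by a dilation about $y$, yields the identity
\begin{equation}\label{eq:identity}
\begin{split}
N(\alpha)^q&=q\int_{\R^{n+1}_+}\int_{B(y,\alpha t)}S_\alpha(t,x)^{q-1}\,dx\,d\mu(t,y)\\
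&=q\,\alpha^n\int_{\R^{n+1}_+}\int_{B(y,t)}S_\alpha(t,x')^{q-1}\,dx\,d\mu(t,y),
\qquad x'=y+\alpha(x-y).
\end{split}
\end{equation}
If $x\in B(y,t)$ and $s>t$, then $|x'-x|\le(\alpha-1)s$, so that
$B(x,s)\subset B(x',\alpha s)\subset B(x,2\alpha s)$. Therefore
\begin{equation}\label{eq:sandwich}
S_1(t,x)\le S_\alpha(t,x')\le S_{2\alpha}(x).
\end{equation}
Insert these two bounds in \eqref{eq:identity}. The first produces the same identity for
aperture $1$, and the second can be integrated in $(t,y)$. For $q\ge1$ we obtain
\begin{equation}\label{eq:key}
\alpha^nN(1)^q\ \le\ N(\alpha)^q\ \le\ q\,\alpha^n\int_{\R^n}S_1S_{2\alpha}^{q-1}\,dx
\ \le\ q\,\alpha^nN(1)N(2\alpha)^{q-1},
\end{equation}
the last step being H\"older's inequality.

For $q<1$, \emph{all three inequalities in \eqref{eq:key} are reversed}. For the first
two, this is because $u\mapsto u^{q-1}$ is decreasing. For the third, apply H\"older's
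inequality to $S_1^q=(S_1S_{2\alpha}^{q-1})^q(S_{2\alpha}^q)^{1-q}$ on the set
$\{S_1>0\}$, where $0<S_{2\alpha}<\infty$.

The first inequality in \eqref{eq:key} and its reverse are exactly the bounds with
exponent $n/p$ in \eqref{eq:large} and \eqref{eq:small}. To get the bounds with exponent
$n/2$, we only have to absorb the factor $N(2\alpha)^{q-1}$.

If $q\ge1$, then $K=\sup_{\alpha\ge1}\alpha^{-n}N(\alpha)$ is positive and finite by
\eqref{eq:apriori}. Use $N(2\alpha)\le(2\alpha)^nK$ in \eqref{eq:key}, divide by
$\alpha^{nq}$ and take the supremum over $\alpha\ge1$. This gives
$K^q\le q\,2^{n(q-1)}N(1)K^{q-1}$, that is,
$$
N(\alpha)\le q\,2^{n(q-1)}\,\alpha^nN(1)\qquad(\alpha\ge1).
$$

If $q<1$, the upper bound in \eqref{eq:small}, which is already proved, can be applied
to $g^\alpha$ with aperture $2$. By \eqref{eq:scale}, it says that
$N(2\alpha)\le2^{n/q}N(\alpha)$. The reversed form of \eqref{eq:key} then gives
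$$
q\,\alpha^nN(1)\le N(\alpha)^qN(2\alpha)^{1-q}\le2^{n(1-q)/q}N(\alpha).
$$
Taking square roots completes the proof of \eqref{eq:small} and \eqref{eq:large}.

It remains to prove sharpness. Let $g_R$ be the indicator function of
$(1,2)\times B(0,R)$. We claim that, for all $\gamma,R>0$ and $0<p\le\infty$,
\begin{equation}\label{eq:test}
\tn{g_R}{\gamma}\sim m^{n/2}M^{n/p},\qquad m=\min(\gamma,R),\quad M=\max(\gamma,R),
\end{equation}
with constants depending only on $n$ and $p$. Indeed,
$$
A^{(\gamma)}g_R(x)^2=\int_1^2|B(x,\gamma t)\cap B(0,R)|\,\frac{dt}{t^{n+1}}
$$
is $\lesssim m^n$ everywhere and vanishes for $|x|\ge3M$. It is $\gtrsim m^n$ for
$|x|<M$, because the larger of the balls $B(x,\gamma)$ and $B(0,R)$ then contains the
center of the other, so that their intersection contains a ball of radius $m/2$. This
proves \eqref{eq:test} for $p<\infty$. For $p=\infty$, the integral
$\int_{T_\gamma B}|g_R|^2\,dy\,dt/t$ is at most $\min(|B|,|B(0,R)|)\log2$, and it vanishes
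unless the radius of $B$ exceeds $\gamma$. This gives the upper estimate. The lower one
comes from $B=B(0,3M)$, for which the integral equals $|B(0,R)|\log2$.

By \eqref{eq:test}, the ratio $\tn{g_R}{\alpha}/\tn{g_R}{\beta}$ is comparable to
$(\alpha/\beta)^{n/p}$ for $R=\min(\alpha,\beta)$, and to $(\alpha/\beta)^{n/2}$ for
$R=\max(\alpha,\beta)$. Both bounds of the theorem are therefore attained. \qed

\end{document}
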